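\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\TV}{\|P_n-Q_n\|_{\mathrm{TV}}}

\begin{document}

\title[Thresholds for Detecting Tampering]
{A Short Proof of the Thresholds for Detecting Tampering in a Random Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Keep each edge of the $n$-dimensional hypercube independently with probability $p_n$, and tamper with the
resulting graph by adding a uniformly random geodesic between antipodal vertices. Pinsky proved that the
threshold for detecting the tampering is $\frac e{2n}$, and that it is $\frac en$ if the geodesic must
start from $0$. We give a short, self-contained proof of his theorem in full. One elementary inequality
for factorials yields an explicit variance bound for paths from $0$, valid for all $n$ and $p_n$,
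and a direct count reduces the unrestricted case to this one.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $H_2^n$ be the graph on $\{0,1\}^n$ in which adjacent vertices differ in a single coordinate.
A \emph{diameter path} is a geodesic between antipodal vertices, that is, a path which changes every
coordinate exactly once. Paths are unoriented, and we identify them with their edge sets.
We treat two families $\mathcal F_n$ of paths side by side:

\smallskip
\noindent (a) all the diameter paths, so that $|\mathcal F_n|=2^{n-1}n!$;

\noindent (b) the diameter paths with an endpoint at $0=(0,\cdots,0)$, so that $|\mathcal F_n|=n!$.
\smallskip

Form a random edge set $\omega$ by keeping each edge of $H_2^n$ independently with probability $p_n$.
Write $P_n$ for its law and $E_n$ for the corresponding expectation. The \emph{tampered measure} $Q_n$ is the
law of $\omega\cup\rho$, where $\rho$ is uniform on $\mathcal F_n$ and independent of $\omega$.
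Following Pinsky \cite{P}, we say that the tampering is \emph{detectable} if the total variation distance
$\TV$ tends to $1$, \emph{strongly undetectable} if it tends to $0$, and \emph{weakly undetectable} if
it stays bounded away from both $0$ and $1$ as $n\to\infty$.

Let $N_n(\omega)$ count the members of $\mathcal F_n$ contained in $\omega$, so that
$E_nN_n=|\mathcal F_n|p_n^n$. For $p_n>0$, put
$$
Y_n=\frac{N_n}{E_nN_n},\qquad \sigma_n^2=E_n(Y_n-1)^2.
$$
The \emph{law of large numbers} for $N_n$ is the statement that $Y_n\to1$ in $P_n$-probability.
Detection is linked to $N_n$ by the following form of \cite[Propositions 1, 2 and Corollary 1]{P}.

\begin{proposition}\label{tv}
Let $p_n>0$. In both cases, the tampering is strongly undetectable if and only if $N_n$ obeys the law of
large numbers. Moreover,
\begin{equation}\label{tvbounds}
\TV\le\frac{\sigma_n}2\qquad\text{and}\qquad \TV\le1-\frac1{2+\sigma_n^2}.
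\end{equation}
\end{proposition}

Our purpose is to give a short proof of the main theorem of \cite{P}. The hypotheses on $p_n$ need only
hold for large $n$.

\begin{theorem}[Pinsky]\label{main}
\noindent a. Let $\mathcal F_n$ consist of all the diameter paths.

\noindent i. For $p_n\le\frac\gamma n$ with $\gamma<\frac e2$, one has $P_n(N_n=0)\to1$, and the
tampering is detectable.

\noindent ii. For $p_n\ge\frac\gamma n$ with $\gamma>\frac e2$, the law of large numbers holds for $N_n$,
and the tampering is strongly undetectable.

\smallskip
\noindent b. Let $\mathcal F_n$ consist of the diameter paths with an endpoint at $0$.

\noindent i. For $p_n\le\frac\gamma n$ with $\gamma<e$, one has $P_n(N_n=0)\to1$, and the tampering is
detectable.

\noindent ii. For $p_n\ge\frac\gamma n$ with $\gamma>e$ and $\limsup_{n\to\infty}np_n<\infty$, the law of
large numbers fails for $N_n$, and the tampering is weakly undetectable.

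\noindent iii. For $np_n\to\infty$, the law of large numbers holds for $N_n$, and the tampering is
strongly undetectable.
\end{theorem}

The difficulty lies in bounding $\sigma_n^2$. One estimate will serve for all three undetectable regimes.

\begin{proposition}\label{var}
Let $c_m=(m+1)e^{2\sqrt m}$. For every $n\ge1$ and every $p_n\in(0,1]$,
$$
\sigma_n^2\le\kappa_n\sum_{m=1}^nc_m\Big(\frac e{np_n}\Big)^m,
\qquad\text{where}\quad
\kappa_n=\begin{cases}n^22^{1-n}&\text{in case (a)},\\ 1&\text{in case (b)}.\end{cases}
$$
\end{proposition}

\noindent\textbf{Remark.} Both thresholds can be read off from this bound. Since $c_m$ grows
subexponentially, the sum is bounded when $np_n\ge\gamma>e$. In case (a), the factor $2^{-n}$ leaves room
for the ratio $\frac e{np_n}$ to be any constant below $2$.

\medskip

We now describe the earlier work and what we take from it. The framework is that of \cite{P}: size biasing,
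the first moment bound, the isolated vertex in (b-ii), and the expansion of the second moment over sets of
edges shared by two paths. This expansion leads to a sum of products of factorials. In \cite{P}, the sum is
bounded by means of iterated sums of reciprocal binomial coefficients, a recursive inequality and powers of
a triangular matrix. Part (a-ii) then needs a lengthy further analysis according to the starting vertex of
the path. We know of no other proof of that part.

For paths from $0$, the same products appeared earlier in the work of Fill and Pemantle \cite{FP}, who found
the threshold $\frac en$ for the existence of such a path. They use three different arguments for small,
intermediate and large overlaps. Hegarty and Martinsson \cite{HM} bound the analogous sum for shared vertices
by singling out the largest factorial, and add a second estimate for very large overlaps. We instead sort the
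terms by the number of nonempty gaps between shared edges, and merge the factorials. This idea is
not new. It is used in \cite[Lemma 2.3]{FP} for paths sharing nearly all their edges, and by Anastos,
Diskin, Elboim and Krivelevich \cite[Lemma 4.1]{ADEK}, whose short argument gives $E_nY_n^2\le n^5$ in case (b)
when $np_n$ is a constant at least $e$. The same classification of gaps appears in \cite{EGP}.

The present proof contributes two steps. In Lemma \ref{fact}, the number of choices for the gap lengths is
cancelled against the merged factorial. This gives a single bound for overlaps of every size, without the
loss of a power of $n$, which parts (b-ii) and (b-iii) cannot afford. For part (a), we treat the stretch of a
path spanned by the shared edges as one symbol, which removes the sum over starting vertices.

Section 2 contains the proof of Proposition \ref{tv}. In section 3 we deduce Theorem \ref{main} from the two
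propositions, and then prove Proposition \ref{var}. No result from the papers above is assumed.

\section{Proof of Proposition \ref{tv}}

Adding a fixed path $\rho$ to the random graph has the same effect as conditioning on its presence, and so
gives $\omega$ the probability $p_n^{-n}1_{\{\rho\subset\omega\}}P_n(\omega)$. Averaging over
$\rho\in\mathcal F_n$ gives $Q_n(\omega)=Y_n(\omega)P_n(\omega)$. Hence
$$
\TV=\tfrac12E_n|Y_n-1|=1-E_n\min(Y_n,1).
$$
If the distance tends to $0$, then $Y_n\to1$ in probability by the first equality. The converse follows from
the second equality and bounded convergence. The first bound in \eqref{tvbounds} is
$E_n|Y_n-1|\le\sigma_n$. For the second, note that $y^2\le\min(y,1)(y+y^2)$ for $y\ge0$, so that the
Cauchy--Schwarz inequality gives
$$
1=(E_nY_n)^2\le E_n\min(Y_n,1)\cdot E_n(Y_n+Y_n^2)=\big(1-\TV\big)(2+\sigma_n^2).
$$
\hfill$\square$

\section{Proof of Theorem \ref{main}}

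\noindent\textit{Proof of (a-i) and (b-i).}
Since $(n!)^{1/n}\sim\frac ne$, the hypothesis in either case gives $E_nN_n=|\mathcal F_n|p_n^n\to0$.
Thus $P_n(N_n=0)\to1$, whereas $Q_n(N_n=0)=0$.

\medskip
\noindent\textit{Proof of (a-ii).}
Let $r=\max(1,\frac e\gamma)<2$. Each term of the sum in Proposition \ref{var} is at most $c_nr^n$, so
$\sigma_n^2\le2n^3c_n(\frac r2)^n\to0$. Now apply Proposition \ref{tv}.

\medskip
\noindent\textit{Proof of (b-ii) and (b-iii).}
The power series $C(x)=\sum_{m\ge1}c_mx^m$ has radius of convergence $1$ and vanishes at $0$.
In (b-iii), Proposition \ref{var} gives $\sigma_n^2\le C(\frac e{np_n})\to0$, and Proposition \ref{tv} applies.
In (b-ii), it gives $\sigma_n^2\le C(\frac e\gamma)<\infty$, so $\TV$ is bounded away from $1$ by
\eqref{tvbounds}. Also, the vertex $0$ is isolated with probability $(1-p_n)^n$ under $P_n$, and with
probability $0$ under $Q_n$. Since $np_n$ is bounded,
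$$
\liminf_{n\to\infty}\TV\ge\liminf_{n\to\infty}(1-p_n)^n>0.
$$
So the tampering is weakly undetectable, and the law of large numbers fails by Proposition \ref{tv}.
\hfill$\square$

\medskip

It remains to establish Proposition \ref{var}. We need the following inequality, in which the $a_i$ range over
the nonnegative integers.

\begin{lemma}\label{fact}
For all $m\ge1$ and $k\ge0$,
$$
\sum_{a_0+\cdots+a_m=k}a_0!\cdots a_m!\le c_m\,k!.
$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{fact}.}
For $k=0$ the sum equals $1$, so let $k\ge1$. There are $\binom{m+1}{j+1}\binom{k-1}j$ vectors
$(a_0,\cdots,a_m)$ in the sum with exactly $j+1$ nonzero entries. Each contributes at most $(k-j)!$, by $j$
applications of the inequality $a!\,b!\le(a+b-1)!$, valid for $a,b\ge1$. Since
$$
\binom{m+1}{j+1}\le(m+1)\frac{m^j}{j!}\qquad\text{and}\qquad\binom{k-1}j(k-j)!\le\frac{k!}{j!},
$$
the sum is at most
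$$
(m+1)\,k!\sum_{j\ge0}\frac{m^j}{(j!)^2}\le(m+1)\,k!\,\Big(\sum_{j\ge0}\frac{m^{j/2}}{j!}\Big)^2=c_m\,k!.
$$
\hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{var}.}
Let $\pi$ be the path from $0$ which changes the coordinates in the order $1,2,\cdots,n$, and let $f_l$ be
its $l$-th edge. Two diameter paths $\rho,\rho'$ are both present with probability
$p_n^{2n-|\rho\cap\rho'|}$. The symmetries of the cube which preserve $\mathcal F_n$ act transitively on it, so
$$
1+\sigma_n^2=E_nY_n^2=\frac1{|\mathcal F_n|}\sum_{\rho\in\mathcal F_n}p_n^{-|\rho\cap\pi|}.
$$
For $0\le w\le n$ we have the trivial bound $p_n^{-w}\le1+\sum_{m=1}^n\binom wmp_n^{-m}$. Therefore
\begin{equation}\label{expand}
\sigma_n^2\le\sum_{m=1}^n\frac{K_m}{|\mathcal F_n|}\,p_n^{-m},
\end{equation}
where $K_m$ is the number of pairs $(S,\rho)$ with $\rho\in\mathcal F_n$, $S\subset\rho\cap\pi$ and $|S|=m$.

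Write $S=\{f_{l_1},\cdots,f_{l_m}\}$ with $l_1<\cdots<l_m$. Deleting $S$ from $\pi$ leaves $m+1$ gaps, of
lengths $a_i=l_{i+1}-l_i-1$ for $0\le i\le m$, where $l_0=0$ and $l_{m+1}=n+1$. In this way the sets $S$
correspond bijectively to the nonnegative integer solutions of $a_0+\cdots+a_m=n-m$. We count the paths
containing $S$.

\smallskip
\noindent\textit{Case (b).}
A diameter path from $0$ contains $f_l$ exactly when it changes the coordinates $1,\cdots,l-1$ first, in any order,
and the coordinate $l$ next. So it contains $S$ exactly when it is obtained from $\pi$ by reordering the
coordinates within each gap. There are $a_0!\cdots a_m!$ such paths, and Lemma \ref{fact} gives
$$
K_m\le c_m(n-m)!.
$$

\noindent\textit{Case (a).}
Orient a diameter path $\rho\supset S$ so that it changes the coordinate $l_1$ from $0$ to $1$. Then $\rho$ crosses the
edges of $S$ in the same order and direction as $\pi$ does. Indeed, suppose that it changes $l_i$ from
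$0$ to $1$, necessarily along $f_{l_i}$. The coordinate $l_i$ equals $1$ on $f_{l_{i+1}}$, so that edge comes
later. The coordinate $l_{i+1}$ equals $0$ on $f_{l_i}$, so it too is changed from $0$ to $1$.

Hence the stretch of $\rho$ from $f_{l_1}$ to $f_{l_m}$ inclusive can be chosen in $a_1!\cdots a_{m-1}!$ ways.
Each of the other $b=a_0+a_m$ coordinates is changed before or after this stretch. Regard the stretch as
a single symbol. Then $\rho$ is determined by the stretch together with an ordering of $b+1$ symbols, so at most
$(b+1)!\,a_1!\cdots a_{m-1}!$ paths contain $S$. Each value of $b$ arises from $b+1$ pairs $(a_0,a_m)$, and
$b+1\le n$. Consequently,
$$
K_m\le\sum_{b+a_1+\cdots+a_{m-1}=n-m}(b+1)^2\,b!\,a_1!\cdots a_{m-1}!\le n^2c_m(n-m)!,
$$
because the products $b!\,a_1!\cdots a_{m-1}!$ are those terms of the sum in Lemma \ref{fact} whose last
entry is $0$.

\smallskip
In both cases we have obtained $K_m/|\mathcal F_n|\le\kappa_nc_m\frac{(n-m)!}{n!}$. Finally, the geometric mean
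of the $m$ largest of the numbers $1,\cdots,n$ is at least $(n!)^{1/n}\ge\frac ne$, so
$\frac{(n-m)!}{n!}\le(\frac en)^m$. Substituting in \eqref{expand} proves the proposition.
\hfill$\square$

\end{document}
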